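\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\numberwithin{equation}{section}

\begin{document}

\title[Parametric Poincar\'e--Perron theorem and its converse]{A parametric Poincar\'e--Perron theorem without spectral assumptions, and its converse}
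\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove both hypotheses, invertibility and a simple dominant eigenvalue, from the parametric Poincar\'e--Perron theorem of Borcea, Friedland and Shapiro. For the products $K_n=T_n\cdots T_1$ of any convergent sequence of matrix functions, the roots $(K_n^*K_n)^{1/2n}$ converge, and we determine exactly when they converge uniformly. In the holomorphic case the growth exponent of a solution is a plurisubharmonic selection among the logarithmic moduli of the limiting eigenvalues. For one complex parameter we prove that every such selection occurs if the solution may have isolated singularities. Under a transversality condition no singularities are needed. As an application we extend the Beraha--Kahane--Weiss theorem to recurrences with varying coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$, and suppose that the coefficients of the recurrence
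\begin{equation}\label{eq:rec}
f_{n+k}+\phi_{1,n}f_{n+k-1}+\dots+\phi_{k,n}f_n=0
\end{equation}
have limits $\phi_1,\dots,\phi_k$. If the roots of $t^k+\phi_1t^{k-1}+\dots+\phi_k$ have different moduli, then by the theorem of Poincar\'e and Perron \cite{Po,Pe} the ratio $f_{n+1}/f_n$ tends to one of them, unless $f_n$ is eventually zero. Writing $\bv_n=(f_n,\dots,f_{n+k-1})^t$ turns \eqref{eq:rec} into a first order system. We study such systems when they depend on parameters.

\begin{definition}
A \emph{Poincar\'e system} on a metric space $X$ is a sequence of continuous maps $T_n:X\to M_k(\C)$, $n\ge1$, which converges to a map $T$ uniformly on compact sets. It is \emph{holomorphic} if $X$ is a domain in $\C^d$ and all $T_n$ are holomorphic. We put $K_n=T_n\cdots T_1$ and call $\bv_n=K_n\bv_0$ a \emph{solution}. The moduli of the eigenvalues of $T(x)$ are denoted by $\rho_1(x)\ge\dots\ge\rho_k(x)$. The set $\Xi=\{\rho_1=\rho_2\}$ is the \emph{maxmod-discriminant}.
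\end{definition}

For a single value of the parameter, growth rates exist without any hypothesis.

\begin{theorem}[Pituk \cite{Pi}]
For fixed $x$ and $\by\in\C^k$, either $K_n(x)\by=0$ for large $n$, or $|K_n(x)\by|^{1/n}$ tends to one of the numbers $\rho_j(x)$.
\end{theorem}

Dependence on parameters was treated by Borcea, Friedland and Shapiro, who built on Friedland's work \cite{Fr}.

\begin{theorem}[{\cite[Theorem 5]{BFS}}]\label{th:BFS}
Let $X\subset\mathbb R^d$. Assume that all $T_n(x)$ are invertible and that $\Xi=\emptyset$. Then $K_n(x)$ converges projectively to a matrix $\be(x)\bw(x)^t$, where $\be(x)$ is a dominant eigenvector of $T(x)$ and the line spanned by $\bw(x)$ depends continuously on $x$.
\end{theorem}

Neither hypothesis can simply be deleted. A product of singular matrices may vanish, and $\mathrm{diag}(1,x)^n$ has no projective limit for $|x|=1$, $x\ne1$. What does survive is the whole singular value decomposition, on the scale of $n$th roots. Put
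$$\La_n=(K_n^*K_n)^{1/2n},\qquad \Gamma_n=(K_nK_n^*)^{1/2n}.$$
Let $\Gamma(x)$ be the Hermitian matrix with eigenvalues $\rho_1(x),\dots,\rho_k(x)$ such that, for every $r$, its eigenvectors with eigenvalues $\ge r$ span the sum of the generalized eigenspaces of $T(x)$ with $|\la|\ge r$. Our main result is the following.

\begin{theorem}\label{th:main}
Every Poincar\'e system has the following properties.
\begin{enumerate}
\item[(i)] The limit $\La(x)=\lim\La_n(x)$ exists for all $x$. Its nonzero eigenvalues, with multiplicities, form part of the list $\rho_1(x),\dots,\rho_k(x)$. Its eigenvectors with eigenvalues $\le r$ span the space $\{\by:\lim|K_n(x)\by|^{1/n}\le r\}$.
\item[(ii)] On a compact set $L\subset X$ the convergence $\La_n\to\La$ is uniform if and only if the ordered eigenvalues of $\La$ are continuous on $L$.
\item[(iii)] Call $x$ \emph{regular} if $\La(x)$ has the eigenvalues $\rho_1(x),\dots,\rho_k(x)$. Every point at which all $T_n$ are invertible is regular. On every compact set of regular points, $\La_n\to\La$ and $\Gamma_n\to\Gamma$ uniformly.
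\item[(iv)] Near each point of $X\setminus\Xi$ there are, for large $n$, continuous nowhere vanishing functions $m_n$ such that, uniformly on compact sets,
$$m_n/m_{n-1}\to\la_{\max},\qquad K_n/m_n\to\be\,\bw^t.$$
Here $\la_{\max}$ is the dominant eigenvalue of $T$, $\be$ is a continuous eigenvector for it, and $\bw$ is continuous and vanishes exactly where $\|\La\|<\rho_1$. If the system is holomorphic, so are $m_n$, $\be$ and $\bw$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:BFS} is the invertible case of (iv). At regular points outside $\Xi$ the dominant eigenvectors of $\Gamma$ and $\La$ are $\be$ and $\bar\bw$. Thus (iii) continues Theorem~\ref{th:BFS} across the discriminant and extends it to all the other eigenvalues.

The pointwise statement (i) is essentially known. The limit $\La$ is that of the Oseledets theorem, and its existence follows from \cite[Proposition 1.3]{Ru} and Pituk's theorem applied to exterior powers. For $T_n=T$ it is Nayak's strengthening of Yamamoto's theorem \cite{Na}; see \cite{NS} for operators. The block diagonalization in our proof is also a classical device, see \cite{Ko}. Our contribution in Theorem~\ref{th:main} is the uniformity in the parameter.
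\end{remark}

For holomorphic systems the growth rates of one solution at different points are tied together.

\begin{definition}
Let $T$ be holomorphic on a domain $\Om\subset\C^d$. A plurisubharmonic function $u\not\equiv-\infty$ on $\Om$ is \emph{admissible} if $e^u$ is continuous and $e^{u(z)}\in\{\rho_1(z),\dots,\rho_k(z)\}$ for all $z$.

Given a holomorphic solution of a holomorphic system, put $\varrho=\lim|\bv_n|^{1/n}$, and let $R$ be the upper semicontinuous regularization of $\varrho$. We call $u=\log R$ the \emph{exponent} of the solution and write $\Sigma=\{\varrho<R\}$.
\end{definition}

\begin{theorem}\label{th:hol}
If $\varrho\not\equiv0$, then the exponent $u$ is admissible and $\frac1n\log|\bv_n|\to u$ in $L^1_{\rm loc}(\Om)$. The set $\Sigma$ lies in a countable union of local analytic hypersurfaces, and $|\bv_n|^{1/n}\to e^u$ uniformly on every compact set disjoint from $\Sigma$.
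\end{theorem}

For constant coefficients the zeros of solutions of \eqref{eq:rec} are described by the theorem of Beraha, Kahane and Weiss \cite{BKW}. Sokal \cite{So} generalized it by a potential-theoretic argument, which we follow in part (ii) below. We normalize $dd^c$ so that $dd^c\log|f|$ is the zero divisor of $f$.

\begin{corollary}\label{cor:BKW}
Let the coefficients of \eqref{eq:rec} be holomorphic on $\Om$ and converge locally uniformly. Assume that the limiting roots have different moduli at one point of $\Om$. Let $f_n$ be a holomorphic solution with $\varrho\not\equiv0$ and with exponent $u$.
\begin{enumerate}
\item[(i)] Outside a closed null set, $f_{n+1}/f_n$ converges locally uniformly to the root of modulus $e^u$. The zero divisors of $f_n$, divided by $n$, converge weakly on $\Om$ to $dd^cu$.
\item[(ii)] If $\varrho=\rho_1$ at some point of each component of $\Om\setminus\Xi$, then $u=\log\rho_1$. In that case every point of $\Xi\cup\Sigma$ is a limit of zeros of $f_n$, and no other point is such a limit, even along a subsequence.
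\end{enumerate}
\end{corollary}

There are often many admissible functions besides $\log\rho_1$. In the plane they are locally the subharmonic configurations of \cite{BB,BBB}, and they need not be local maxima of branches. The natural counterpart of Perron's existence theorem asks which of them are exponents. To answer this for $d=1$, let $Y$ be the normalization of the reduced curve $\det(\la I-T(z))=0$. It comes with a finite map $\pi:Y\to\Om$ and a holomorphic function $\la:Y\to\C$.

\begin{definition}\label{def:strict}
An admissible $u$ is \emph{strict} if there are a closed set $S\subset Y$ with $\pi(S)=\Om$ and an open set $W\supset S$ such that $|\la|=e^{u\circ\pi}$ on $S$ and $|\la|<e^{u\circ\pi}$ on $W\setminus S$.

We call $T$ \emph{transversal} if, at every $z_0$, each class of distinct eigenvalue branches having the same modulus at $z_0$ is of one of the following kinds:
\begin{enumerate}
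\item[(a)] a single holomorphic function;
\item[(b)] several holomorphic functions, nonzero at $z_0$, whose logarithmic derivatives at $z_0$ are distinct, with no three on a real line;
\item[(c)] a pair $a(z)\pm b(z)\sqrt{z-z_0}$ with $a,b$ holomorphic and nonzero at $z_0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:conv}
Let $T$ be any holomorphic matrix function on a domain $\Om\subset\C$. There is a closed discrete set $V\subset\Om$, depending only on $T$, such that the following are equivalent for a function $u$ with $e^u$ continuous and not identically zero:
\begin{enumerate}
\item[(i)] $u$ is admissible;
\item[(ii)] some holomorphic Poincar\'e system on $\Om$ with limit $T$ has a solution which is holomorphic on $\Om\setminus V$ and has exponent $u$ there.
\end{enumerate}
The system can be chosen with $\operatorname{rank}T_n=\operatorname{rank}T$ everywhere. If $u$ is strict, the solution can be chosen holomorphic on all of $\Om$.
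\end{theorem}

We say that a system converges \emph{geometrically} if each point has a neighborhood on which $T_n-T=O(\theta^n)$ for some $\theta<1$.

\begin{proposition}\label{pr:strict}
Let $\Om\subset\C$.
\begin{enumerate}
\item[(i)] If $T$ is transversal, every admissible function is strict. The exponents of holomorphic solutions with $\varrho\not\equiv0$, over all holomorphic systems with limit $T$, are then exactly the admissible functions.
\item[(ii)] An everywhere finite exponent of a holomorphic solution of a geometrically convergent system is strict. Conversely, a strict function is the exponent of a holomorphic solution of such a system on each relatively compact subdomain.
\end{enumerate}
\end{proposition}

We know of no earlier result of the type of Theorem~\ref{th:conv}. One question remains open: we do not know whether its isolated singularities can always be avoided when $u$ is not strict.

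Theorem~\ref{th:main} is proved in \S2 and the holomorphic results in \S3. In \S4 we give applications and examples, including answers to the questions of \cite[\S5.1, \S5.2]{BFS}. Open problems are collected in \S5. The appendix contains the local geometry of equimodular curves and the proof of Proposition~\ref{pr:strict}(i).

\section{Proving the parametric theorem}

Fix $x_0\in X$. Let $r_1>\dots>r_{l-1}$ be the distinct nonzero moduli of the eigenvalues of $T(x_0)$, and put $r_l=0$. Let $k_j$ be the number of eigenvalues of modulus $r_j$; possibly $k_l=0$. Throughout, $\eps>0$ satisfies $4\eps<r_j-r_{j+1}$ for all $j<l$. The letter $\kappa$ denotes constants independent of $n$ and $x$. On a metric space, continuous maps $F_n$ converge to $F$ uniformly on compact sets if and only if $F_n(x)\to F(x_1)$ as $n\to\infty$ and $x\to x_1$, for every $x_1$.

\begin{lemma}\label{lm:split}
There are a neighborhood $U$ of $x_0$, an integer $N$, and continuous maps $G_n:U\to\GL_k(\C)$, $n\ge N$, with $G_n^{\pm1}$ uniformly bounded, such that
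$$G_n^{-1}T_nG_{n-1}=A_{1,n}\oplus\dots\oplus A_{l,n},\qquad n>N.$$
The block $A_{j,n}$ has size $k_j$, and its singular values are within $\eps$ of $r_j$. The maps $G_n$ converge to a map $G$ uniformly on compact subsets of $U$. If the system is holomorphic, so are the $G_n$.
\end{lemma}

\begin{proof}
Make a constant change of basis, to be absorbed into $G_n$, so that $T(x_0)=M=M_1\oplus\dots\oplus M_l$ and the singular values of $M_j$ are within $\eps/2$ of $r_j$. A triangular form with small off-diagonal entries achieves this.

Let $\mathcal B$ be the Banach space of bounded matrix sequences $(Z_n)_{n\in\mathbb Z}$ that have a limit as $n\to+\infty$. Write $Z=Z'+Z''$, where $Z'$ is the block diagonal part. For $B,Z\in\mathcal B$ consider the equation
$$(M+B_n)(I+Z''_{n-1})-(I+Z''_n)(M+Z'_n)=0,\qquad n\in\mathbb Z.$$
Its derivative in $Z$ at $B=Z=0$ is minus the identity on the diagonal blocks. On the block $(i,j)$, $i\ne j$, it is $(Z_n)\mapsto(M_iZ_{n-1}-Z_nM_j)$. This operator is inverted by a Neumann series, since $\|M_i\|\|M_j^{-1}\|<1$ for $i>j$ and $\|M_i^{-1}\|\|M_j\|<1$ for $i<j$. By the implicit function theorem the equation has a solution $Z(B)$, holomorphic near $B=0$, with $Z(0)=0$.

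Put $B_n(x)=T_n(x)-M$ for $n>N$ and $B_n(x)=0$ for $n\le N$. The map $x\mapsto B(x)\in\mathcal B$ is continuous (respectively holomorphic). It is as small as we like on $U$ if $N$ is large and $U$ is small. Take $G_n=I+Z''_n$; the blocks $A_{j,n}$ are those of $M+Z'_n$. The convergence is uniform on compact sets because the sequences in a compact subset of $\mathcal B$ converge uniformly.
\end{proof}

Put $C=G_N^{-1}K_N$, and let $C_1,\dots,C_l$ be its blocks of $k_1,\dots,k_l$ rows. We shrink $U$ so that $C$ is bounded. Then
\begin{equation}\label{eq:fact}
K_n=G_nA^{(n)}C,\qquad A^{(n)}=\bigoplus_jA_{j,n}\cdots A_{j,N+1},
\end{equation}
and therefore, on $U$,
\begin{equation}\label{eq:two}
\kappa^{-1}\sum_{j<l}(r_j-\eps)^{2n}|C_j\by|^2\le|K_n\by|^2\le\kappa\sum_{j\le l}(r_j+\eps)^{2n}|C_j\by|^2.
\end{equation}
To extract roots from \eqref{eq:two} we use the operator monotonicity of $t^{1/2n}$, which also appears in \cite{Na}.

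\begin{lemma}\label{lm:root}
Let $D_1,\dots,D_l$ be linear maps on $\C^k$ with $\|D_j\|^2\le\kappa$. For $j<l$ let $P_j$ be the orthogonal projection onto $(\ker D_1\cap\dots\cap\ker D_j)^\perp$, and assume that $|P_j\by|^2\le\kappa\sum_{i\le j}|D_i\by|^2$ for all $\by$. Put $P_0=0$ and $P_l=I$. Suppose that a Hermitian matrix $H$ satisfies
$$\kappa^{-1}\sum_{j<l}(r_j-\eps)^{2n}|D_j\by|^2\le\langle H\by,\by\rangle\le\kappa\sum_{j\le l}(r_j+\eps)^{2n}|D_j\by|^2$$
for all $\by$. If $n$ exceeds a bound depending only on $\kappa$, $\eps$, $l$ and $r_1$, then
$$\Bigl\|H^{1/2n}-\sum_jr_j(P_j-P_{j-1})\Bigr\|\le2\eps.$$
\end{lemma}

\begin{proof}
The projections $Q_j=P_j-P_{j-1}$ are mutually orthogonal. We have $|D_j\by|^2\le\kappa\sum_{i\le j}|Q_i\by|^2$ for all $j$, and $|Q_j\by|^2\le\kappa\sum_{i\le j}|D_i\by|^2$ for $j<l$. Since the $r_j$ decrease,
$$(l\kappa^2)^{-1}\sum_{j<l}(r_j-\eps)^{2n}Q_j\le H\le l\kappa^2\sum_{j\le l}(r_j+\eps)^{2n}Q_j.$$
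Now take roots of order $2n$, which preserves both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $x\in U$ let $P_j(x)$ be the projections of Lemma~\ref{lm:root} for $D_j=C_j(x)$, and put $\Delta(x)=\sum_jr_j(P_j(x)-P_{j-1}(x))$. For each fixed $x\in U$, \eqref{eq:two} and that lemma give
\begin{equation}\label{eq:near}
\|\La_n(x)-\Delta(x)\|\le2\eps\quad\text{for large }n.
\end{equation}

(i) Let $j$ be the least index with $C_j(x_0)\by\neq0$, or $j=l$ if there is none. By \eqref{eq:two} all limit points of $|K_n(x_0)\by|^{1/n}$ are within $\eps$ of $r_j$. As $\eps$ is arbitrary, the limit exists and equals $r_j$. So for $j<l$ the kernel of $P_j(x_0)$ consists of the vectors with growth rate at most $r_{j+1}$, and $\Delta(x_0)$ does not depend on $\eps$. By \eqref{eq:near}, $\La(x_0)=\Delta(x_0)$. For $j<l$ the multiplicity of $r_j$ is $\operatorname{rank}P_j-\operatorname{rank}P_{j-1}\le k_j$.

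(ii) A uniform limit of the $\La_n$ is continuous, which gives necessity. For sufficiency, replace $X$ by $L$. By \eqref{eq:near} the ordered eigenvalues of $\Delta(x)$ are within $2\eps$ of those of $\La(x)$. The latter tend to those of $\Delta(x_0)$ as $x\to x_0$. The eigenvalues of $\Delta(x)$ lie in the set $\{r_j\}$, whose gaps exceed $4\eps$, so they are constant near $x_0$.

Hence for $j<l$ the matrix with row blocks $C_1,\dots,C_j$ has constant rank near $x_0$. There its nonzero singular values are bounded below and $P_j$ is continuous. So Lemma~\ref{lm:root} applies with one constant $\kappa$ on a neighborhood of $x_0$, and
$$\limsup_{n\to\infty,\ x\to x_0}\|\La_n(x)-\La(x_0)\|\le2\eps.$$
Since $x_0$ and $\eps$ are arbitrary, the convergence is uniform.

(iii) By the proof of (i), $x_0$ is regular exactly when the matrix with row blocks $C_1,\dots,C_{l-1}$ has full row rank at $x_0$. This holds if $K_N(x_0)$ is invertible. The $\rho_j$ are continuous, so the claim about $\La_n$ follows from (ii).

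Let $x_0$ be regular, and let $D_1,\dots,D_l$ be the row blocks of $G_n^*$. Near $x_0$ the map $C^*$ is bounded below on the first $l-1$ blocks of coordinates, while the last block of $A^{(n)}$ has norm at most $\kappa\eps^n$. By \eqref{eq:fact},
$$\sum_{j<l}(r_j-\eps)^{2n}|D_j\by|^2\le\kappa\bigl(|K_n^*\by|^2+\eps^{2n}|\by|^2\bigr).$$
So $H=K_nK_n^*+\eps^{2n}I$ satisfies the lower bound of Lemma~\ref{lm:root}. The upper bound follows from \eqref{eq:fact} and the boundedness of $C$ and $G_n^{-1}$.

Now $P_j$ projects onto the span of the first $k_1+\dots+k_j$ columns of $G_n(x)$. The limit $G(x_0)$ conjugates $T(x_0)$ to the direct sum of the limits of the blocks $A_{j,n}(x_0)$. Hence, as $n\to\infty$ and $x\to x_0$, this span tends to the sum of the generalized eigenspaces of $T(x_0)$ with $|\la|\ge r_j$. Finally $\|H^{1/2n}-\Gamma_n\|\le\eps$. Thus $\limsup\|\Gamma_n(x)-\Gamma(x_0)\|\le3\eps$, which proves (iii).

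(iv) Here $k_1=1$ and $r_1>0$. Put $m_n=A_{1,n}\cdots A_{1,N+1}$, let $\be$ be the first column of $G$, and put $\bw^t=C_1$. The other blocks of $A^{(n)}/m_n$ tend to zero uniformly, so \eqref{eq:fact} gives the two limits. If $\bw(x)\ne0$, then $\|K_n(x)\|^{1/n}\to\rho_1(x)$. If $\bw(x)=0$, then $\|\La(x)\|\le r_2+\eps<\rho_1(x)$.
\end{proof}

\section{Proving the holomorphic results}

We use two standard facts about a sequence of plurisubharmonic functions that is locally bounded above, see \cite[Chapters 3, 4]{Ho}. The regularization of its upper limit is plurisubharmonic or $\equiv-\infty$. If the sequence converges almost everywhere to a plurisubharmonic $u\not\equiv-\infty$, then it converges to $u$ in $L^1_{\rm loc}$.

\begin{proof}[Proof of Theorem~\ref{th:hol}]
Apply Lemma~\ref{lm:split} at $z_0$ with $U$ connected. Since $\varrho\not\equiv0$, we have $\bv_N\not\equiv0$ on $U$. Let $j$ be the least index for which $\bc_j=C_j\bv_0$ is not identically zero. By \eqref{eq:two}, after shrinking $U$,
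\begin{equation}\label{eq:sol}
\kappa^{-1}\max(r_j-\eps,0)^n|\bc_j|\le|\bv_n|\le\kappa(r_j+\eps)^n\quad\text{on }U.
\end{equation}
The set $\{\bc_j\ne0\}$ is dense in $U$. Hence $|R-r_j|\le\eps$ on $U$, and $\varrho\ge R-2\eps$ on $\{\bc_j\ne0\}$. As $\eps$ is arbitrary, $R$ is continuous at $z_0$ and $R(z_0)=r_j$. This is the modulus of an eigenvalue, because $k_j\ge1$.

Each set $\{\varrho<R-\delta\}$ thus lies locally in a hypersurface, which proves the claim about $\Sigma$. In particular $\varrho=R$ almost everywhere. The two standard facts give plurisubharmonicity and convergence in $L^1_{\rm loc}$.

If $z_0\notin\Sigma$, then either $r_j=0$ or $\bc_j(z_0)\ne0$. In both cases \eqref{eq:sol} shows that $|\bv_n(z)|^{1/n}\to R(z_0)$ as $n\to\infty$ and $z\to z_0$. This gives the uniform convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BKW}]
(i) The roots $\la_i$ are distinct outside a proper analytic subset of $\Om$. On the connected complement of that subset, $\prod_{i<j}(|\la_i|^2-|\la_j|^2)^2$ is real analytic and not identically zero. So the open set $\Om_0$ where all moduli are different and $R>0$ has full measure.

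Let $z_0\in\Om_0$, choose $j$ as in the previous proof, and put $m_n=A_{j,n}\cdots A_{j,N+1}$. By \eqref{eq:fact}, $\bv_n/m_n$ converges uniformly near $z_0$ to the scalar $\bc_j$ times an eigenvector of $T$. The eigenvalue is $\la=\lim m_{n+1}/m_n$, and $|\la|=R$. As $T$ is a companion matrix, the eigenvector is a nonzero multiple of $(1,\la,\dots,\la^{k-1})^t$. Hence $f_n/m_n$ converges to a holomorphic function, not identically zero, whose zero set near $z_0$ is $\Sigma$. On the open set $\Om_0\setminus\Sigma$ it follows that $f_{n+1}/f_n\to\la$ and $|f_n|^{1/n}\to R$. Thus $\frac1n\log|f_n|\to u$ in $L^1_{\rm loc}$, and we apply $dd^c$.

(ii) The closed sets $\{R=\rho_1\}$ and $\{R\le\rho_2\}$ partition $\Om\setminus\Xi$. So $R=\rho_1$ on each component, and on $\Om$ by continuity. The local argument of (i) now applies with $j=1$ at every point of $\Om\setminus\Xi$. Hurwitz's theorem gives the claim there.

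Suppose that infinitely many $f_n$ have no zeros in a ball about $z_0\in\Xi$. Then $u$ is pluriharmonic in the ball, so $\rho_1=|g|$ with $g$ holomorphic and nowhere zero. Off $\Xi$ the quotient $\la_{\max}/g$ is a locally constant unimodular function. After multiplication by a constant, $g$ is therefore a root throughout the ball. Dividing out this root exhibits $\rho_2$ as the spectral radius of a holomorphic matrix, so $\log\rho_2$ is plurisubharmonic \cite{Ve}. The function $\log\rho_2-\log|g|$ is nonpositive and vanishes at $z_0$, hence everywhere in the ball. This is impossible, since $\Xi$ is a null set.
\end{proof}

We turn to the converse. The plan is to write down a solution of the unperturbed system which has the required growth but is not holomorphic. We then make it holomorphic by changes of basis that tend to the identity. Correcting cut-offs by a matrix $\db$-problem is familiar from the steepest descent method of McLaughlin and Miller \cite{MM}. From now on $\Om\subset\C$ and $\db=\partial/\partial\bar z$.

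\begin{lemma}\label{lm:dbar}
Let $\omega_n:\Om\to M_k(\C)$ be measurable and locally bounded, with $\omega_n\to0$ uniformly on compact sets. Then there are continuous maps $\Phi_n:\Om\to\GL_k(\C)$ of class $W^{1,3}_{\rm loc}$ such that $\db\Phi_n=\Phi_n\omega_n$ and $\Phi_n\to I$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Cauchy transform, so that $\db\,\mathcal Cf=f$. Suppose that $\omega$ is supported in a disc of radius $r$ and $8r\|\omega\|_\infty\le1$. Iteration solves $\Phi=I+\mathcal C(\Phi\omega)$ on $\C$, with
\begin{equation}\label{eq:small}
\|\Phi-I\|_\infty\le4r\|\omega\|_\infty\le1/2,
\end{equation}
and $\Phi\in W^{1,3}_{\rm loc}$. So $\db\Phi=\Phi\omega_n$ has invertible solutions locally. Any two differ by a holomorphic left factor. Holomorphic vector bundles on a noncompact Riemann surface are trivial \cite[\S30]{Fo}, so there is an invertible solution $\Psi_n$ on all of $\Om$.

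Let $L\subset\Om$ be compact and holomorphically convex. Cut $\omega_n$ off outside a compact neighborhood of $L$. For large $n$, \eqref{eq:small} gives invertible maps $\Theta_n$ on $\C$ which solve the equation near $L$ and tend to $I$ uniformly. The map $\Theta_n\Psi_n^{-1}:\Om\to\GL_k(\C)$ is continuous, and it is holomorphic near $L$. By the Oka--Grauert theorem \cite[Chapter 5]{Fs}, any such map is a uniform limit on $L$ of holomorphic maps $\Om\to\GL_k(\C)$. Choose one of them, $F_n$, with $\|F_n\Psi_n-\Theta_n\|\le1/n$ on $L$. The global solutions $F_n\Psi_n$ tend to $I$ on $L$. A diagonal choice along an exhaustion of $\Om$ completes the proof.
\end{proof}

Fix an admissible $u$ and put $R=e^u$. Lemma~\ref{lm:geom} in the appendix provides a closed discrete set $V$, depending only on $T$, with the following properties. Write $\Om'=\Om\setminus V$, $Y'=\pi^{-1}(\Om')$ and $O=\{p\in Y':|\la(p)|<R(\pi p)\}$.
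\begin{enumerate}
\item[(V1)] The map $\pi:Y'\to\Om'$ is a covering, $\la$ is injective on its fibers, and $R>0$ on $\Om'$.
\item[(V2)] There is a set $S$, closed in $Y'$, such that $\pi(S)=\Om'$, $|\la|=R\circ\pi$ on $S$, and $S\cup O$ is open.
\item[(V3)] For $z_0\in V$ and small $r_0$, the set $O\cap\{|\pi-z_0|<r_0\}$ has finitely many components. For each $r\le r_0$, each of them meets $\{|\pi-z_0|<r\}$ in a nonempty connected set.
\end{enumerate}
We use $z=\pi(p)$ as a local coordinate on $Y'$. Near $V$ the decay of $(|\la|/R)^n$ on $O$ may degenerate. The next lemma compensates for this by pushing the $\db$-error of a cut-off towards $V$, much as one pushes poles in Runge's theorem.

\begin{lemma}\label{lm:cut}
Let $b>0$ be continuous on $O$. There is a smooth function $\chi:Y'\to\C$, equal to $1$ near $S$ and with support in $S\cup O$, such that for each $z_0\in V$ we have $b\,|\db\chi|\le|\pi-z_0|$ on the part of $O$ over some neighborhood of $z_0$.
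\end{lemma}

\begin{proof}
Supports are taken in $Y'$. Choose a cut-off $\chi_0$ equal to $1$ near $S$ and with support in $S\cup O$. Then $\db\chi_0$ has support in $O$. Choose disjoint, locally finite discs as in (V3) about the points of $V$. Fix one of them, $|z-z_0|<r_0$, and one component $O_0$ of the part of $O$ over it. Put
$$O_j=O_0\cap\{|\pi-z_0|<2^{-j}r_0\},\qquad\eta=|\pi-z_0|/b.$$
Let $\psi$ be a smooth function compactly supported in the disc and equal to $1$ near $z_0$, and let $g$ be the restriction of $(\psi\circ\pi)\db\chi_0$ to $O_0$. A partition of unity on annuli gives $g=\sum_{j\ge0}g_j$ with $g_j\in C_c^\infty(O_j)$.

We claim that $\db C_c^\infty(O_j)+C_c^\infty(O_{j+1})$ is dense in the space $\eta\,C_0(O_j)$ with the norm $\sup|f|/\eta$. A continuous functional on this space is given by a locally finite measure on $O_j$. If it annihilates the first summand, it has a holomorphic density by Weyl's lemma. If it also annihilates the second, this density vanishes on the nonempty open set $O_{j+1}$, and so on the connected set $O_j$. The Hahn--Banach theorem proves the claim.

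Starting with $\gamma_0=0$, we can therefore choose inductively $\tau_j\in C_c^\infty(O_j)$ and $\gamma_{j+1}\in C_c^\infty(O_{j+1})$ with
$$|g_j+\gamma_j-\db\tau_j-\gamma_{j+1}|\le2^{-j-1}\eta.$$
The family $(O_j)$ is locally finite in $Y'$. Hence $\tau=\sum\tau_j$ is smooth on $Y'$ and has support in $O_0$, and summation gives $|g-\db\tau|\le\eta$. Subtract from $\chi_0$ the functions $\tau$ for all discs and all components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
If (ii) holds, then $u$ is admissible on $\Om'$ by Theorem~\ref{th:hol}. It is admissible on $\Om$ by continuity and the removable singularity theorem for subharmonic functions.

Assume (i). On each component of $Y$ the kernel of $T\circ\pi-\la I$ defines a holomorphic subbundle of positive rank, and this bundle is trivial. So there is a nowhere vanishing holomorphic $\be:Y\to\C^k$ with $T(\pi p)\be(p)=\la(p)\be(p)$.

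Choose a Borel section $\sigma:\Om'\to S$. Let $\Pi(z)$ be the spectral projection of $T(z)$ for the eigenvalue $\la(\sigma z)$, and define the row vectors
$$\xi_n(z)=\frac{\be(\sigma z)^*}{|\be(\sigma z)|^2}\,\bigl(T(z)|_{\operatorname{ran}\Pi(z)}\bigr)^{-n}\,\Pi(z),\qquad n\ge0.$$
Then $\xi_{n+1}T=\xi_n$. By (V1), $|\xi_n|\le a\,(n+1)^kR^{-n}$ for some continuous function $a>0$ on $\Om'$. The function
$$b(p)=a(\pi p)\,|\be(p)|\,\sup_{n\ge0}\,(n+1)^k\Bigl(\frac{|\la(p)|}{R(\pi p)}\Bigr)^n$$
is positive and continuous on $O$. Take $\chi$ from Lemma~\ref{lm:cut}, and put
$$\by_n(z)=\sum_{\pi p=z}\chi(p)\la(p)^n\be(p),\qquad\omega_n=-(\db\by_n)\,\xi_n\qquad\text{on }\Om'.$$
Thus $\by_n=T^n\by_0$. The vectors $\be(p)$ over a point are independent, $\chi(\sigma z)=1$, and $|\la|\le R\circ\pi$ on the support of $\chi$. Hence $|\by_n|^{1/n}\to R$ on $\Om'$ and $\xi_n\by_n=1$. Since $T$ is holomorphic,
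\begin{equation}\label{eq:int}
\db\by_n+\omega_n\by_n=0,\qquad\omega_{n+1}T=T\omega_n.
\end{equation}

Over a compact subset of $\Om'$ the support of $\db\chi$ is a compact subset of $O$. So $\omega_n\to0$ there, uniformly and geometrically. On a neighborhood of $z_0\in V$ we have $\|\omega_n(z)\|\le k|z-z_0|$ for all $n$, by the choice of $\chi$. Setting $\omega_n=0$ on $V$, we conclude that $\omega_n\to0$ uniformly on compact subsets of $\Om$.

Take $\Phi_n$ from Lemma~\ref{lm:dbar}, and put
$$T_n=\Phi_nT\Phi_{n-1}^{-1},\qquad\bv_n=\Phi_n\by_n.$$
By \eqref{eq:int},
$$\db T_n=\Phi_n(\omega_nT-T\omega_{n-1})\Phi_{n-1}^{-1}=0\ \text{ on }\Om,\qquad\db\bv_n=\Phi_n(\omega_n\by_n+\db\by_n)=0\ \text{ on }\Om'.$$
So $T_n$ and $\bv_n$ are holomorphic on these domains. Moreover $\bv_n=T_n\bv_{n-1}$, $T_n\to T$, the ranks of $T_n$ and $T$ agree, and $|\bv_n|^{1/n}\to R$ on $\Om'$. This proves (ii).

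If $u$ is strict, use the sets $S$ and $W$ of Definition~\ref{def:strict} instead. In place of Lemma~\ref{lm:cut}, take a cut-off $\chi$ on $Y$ which is supported in $W$, equals $1$ near $S$, and vanishes near the closed set $\pi^{-1}(V)\setminus S$. On a punctured neighborhood of each point of $V$ the functions $\by_n$ are then holomorphic and bounded, and $\omega_n=0$. So $\by_n$ and $\bv_n$ extend holomorphically across $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:strict}(ii)]
In the strict case above, $\omega_n\to0$ geometrically on compact subsets of $\Om$. On a relatively compact subdomain, use the maps $\Theta_n$ from the proof of Lemma~\ref{lm:dbar} in place of $\Phi_n$ for large $n$. By \eqref{eq:small} the resulting system converges geometrically.

For the other direction, let $R>0$ and let $T_n-T=O(\theta^n)$ near $z_0$. Choose $s$ with $\theta R(z_0)<s<R(z_0)$ which is not one of the numbers $\rho_j(z_0)$. On a small disc $U$ about $z_0$ the moduli $\rho_j$ stay away from $s$, we have $R>s$, and $\bg_n=\bv_n-T\bv_{n-1}=O(s^n)$ by \eqref{eq:sol}. Let $\Pi$ be the spectral projection for $|\la|>s$, and put
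$$\bc=\Pi\bv_0+\sum_{j\ge1}(T|_{\operatorname{ran}\Pi})^{-j}\,\Pi\bg_j.$$
This function is holomorphic on $U$. Variation of constants, on the range and on the kernel of $\Pi$, gives $\bv_n=T^n\bc+O(s^n)$.

For $p\in Y'$ over $U$ let $\bc(p)$ be the component of $\bc(\pi p)$ in the generalized eigenspace of $\la(p)$. Let $W_U$ be the union of the components of $\pi^{-1}(U)$ on which $\bc(p)\not\equiv0$. Then $R(z)=\max\{|\la(p)|:p\in W_U,\ \pi p=z\}$ for almost all $z\in U$, and so for all $z\in U$ by continuity.

For a second such disc $\tilde U$ we have $T^n(\bc-\tilde\bc)=O(\max(s,\tilde s)^n)$ on $U\cap\tilde U$. So $\bc(p)=\tilde\bc(p)$ near every point of the closed set $E=\{|\la|=R\circ\pi\}$ lying over $U\cap\tilde U$. The sets $W_U\cap E$ therefore glue to a closed set $S$. Together with $W=\bigcup W_U$ it satisfies Definition~\ref{def:strict}.
\end{proof}

\section{Applications and examples}

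\subsection{Vanishing coefficients}
Theorem 6 of \cite{BFS} gives locally uniform ratio asymptotics for \eqref{eq:rec} with continuous data, provided that the coefficients $\phi_{k,n}$ have no zeros. In \cite[\S5.2]{BFS} it is asked how far this condition can be weakened.

It can be dropped. By Theorem~\ref{th:main}(iv), $\bv_n/m_n\to(\bw^t\bv_0)\be$, and $\be$ is a nonzero multiple of $(1,\la_{\max},\dots,\la_{\max}^{k-1})^t$. Hence $f_{n+1}/f_n\to\la_{\max}$ uniformly on compact subsets of $X\setminus\Xi$ on which $\bw^t\bv_0\ne0$. The remaining points of $X\setminus\Xi$ are exactly those where the solution grows more slowly than the dominant root.

\subsection{The algebraic category}
In \cite[\S5.1]{BFS} it is asked whether the parametric theorem has a version for algebraic coefficients of bounded degree. The limit need not be algebraic. On $0<|z|<1$ take
$$T_n=\begin{pmatrix}1&1/n\\0&z\end{pmatrix},\qquad K_n=\begin{pmatrix}1&\sum_{j\le n}z^{j-1}/j\\0&z^n\end{pmatrix}.$$
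Then $\bw^t=(1,-z^{-1}\log(1-z))$.

\subsection{Exponents that are not maximal}

\begin{example}
Let $T$ be the companion matrix of the irreducible polynomial $(t-1)^2-z^2(z+1)$ on $\Om=\C$. The curve $Y$ is the plane of $s=\alpha+i\beta$, with $z=s^2-1$ and $\la=1+s-s^3$. We have
$$|\la(s)|^2-|\la(-s)|^2=4\alpha(1-\alpha^2+3\beta^2).$$
So $\Xi$ consists of the ray $(-\infty,-1]$ and an unbounded curve through $0$. For the unperturbed system every nonzero holomorphic solution has exponent $\log\rho_1$, because $Y$ is connected.

There is a second admissible function, namely $u=\log|\la(s)|$ with $\alpha\ge0$. It is strict, with $S=\{\alpha\ge0\}$ and $W=\{\alpha>-1/2\}$. By Theorem~\ref{th:conv} it is the exponent of an entire solution of a perturbed system. The measure $dd^cu$ does not charge the curve through $0$. Thus irreducibility, which forces maximal growth for constant coefficients, does not do so for varying ones.
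\end{example}

\begin{example}\label{ex:beta}
Put $f_n(z)=\int_1^z(1-t^2)^n\,dt$ and $\bv_n=(f_n,(1-z^2)^n)^t$. Integration by parts gives $\bv_n=T_n\bv_{n-1}$ with
$$T_n=\begin{pmatrix}\frac{2n}{2n+1}&\frac{z(1-z^2)}{2n+1}\\0&1-z^2\end{pmatrix}\longrightarrow\begin{pmatrix}1&0\\0&1-z^2\end{pmatrix}.$$
Let $D_\pm$ be the lobe of $\{|1-z^2|<1\}$ containing $\pm1$. For $z\in D_\pm$ the integral from $\pm1$ to $z$ is $O(|1-z^2|^n)$, while the integral over $[-1,1]$ is of order $n^{-1/2}$. Hence $u=0$ on $D_-$ and $u=\log|1-z^2|$ elsewhere.

This exponent is not strict. The closed set $S$ would contain the point $(z,\la)=(0,1)$ of the sheet $\la=1$, but $e^u<1$ on $D_+$. By Proposition~\ref{pr:strict}(ii), no holomorphic solution of a geometrically convergent system has this exponent near $0$.
\end{example}

\section{Related topics and open problems}

\subsection{}
Theorem~\ref{th:conv} determines the exponents of solutions with isolated singularities. For solutions that are holomorphic everywhere, we have shown that the set of exponents contains the strict functions and is contained in the admissible ones. These two classes agree for transversal $T$. Example~\ref{ex:beta} shows that the first inclusion can be proper. We have not been able to decide whether the second one can.

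\begin{problem}
Is every admissible function on a plane domain the exponent of a solution that is holomorphic on the whole domain?
\end{problem}

\subsection{}
Theorem~\ref{th:hol} holds for any number of parameters, whereas Theorem~\ref{th:conv} is proved only for one. For $d>1$ the equation $\db\Phi=\Phi\omega$ requires an integrability condition, which our construction does not provide.

\begin{problem}
Which admissible functions on a pseudoconvex domain in $\C^d$ are exponents?
\end{problem}

\section{Appendix. On the geometry of equimodular curves}

The arguments below are close to those of \cite[\S\S1--2]{BBB}. We write $h_i=\log|\la_i|$ for the distinct local eigenvalue branches $\la_i$. Call $z_0\in\Om$ \emph{ordinary} if the following conditions hold.
\begin{itemize}
\item The $\la_i$ are holomorphic near $z_0$ and take different values at $z_0$.
\item Each $\la_i$ is either nonzero at $z_0$ or identically zero.
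\item Those differences $h_i-h_j$ which vanish at $z_0$, but not identically, have nonzero gradients and the same zero set near $z_0$.
\end{itemize}

\begin{lemma}\label{lm:geom}
The set $V$ of points that are not ordinary is closed and discrete. Properties (V1)--(V3) hold for every admissible $u$.
\end{lemma}

\begin{proof}
Near any $z_0$, a substitution $z=z_0+s^q$ makes all branches holomorphic in $s$. Take two of them whose moduli are not identically equal. In a small punctured disc their moduli agree either nowhere, or exactly on finitely many analytic arcs issuing from $0$. Along these arcs $h_i-h_j$ has nonzero gradient. Two such arcs coincide or are disjoint near $0$, and each meets every small circle once.

The union of all these arcs is invariant under rotation by $2\pi/q$. It therefore cuts a punctured disc about $z_0$ into finitely many arcs and curvilinear sectors. If the disc is small, all its points other than $z_0$ are ordinary, so $V$ is closed and discrete. On each arc and each sector the order relations among the moduli are constant. Hence the continuous function $R$ equals a single modulus there, and $O$ is, over the punctured disc, a union of lifts of arcs and sectors. This gives (V3).

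If $R$ vanished at an ordinary point, it would vanish nearby, which is impossible for $u\not\equiv-\infty$. This gives (V1).

Let $S$ be the closure in $Y'$ of the interior of $E\cap Y'$, where $E=\{|\la|=R\circ\pi\}$. Near an ordinary point, either $u$ equals a single $h_i$, or it equals $h_i$ on one side of a smooth arc and $h_j$ on the other, with $h_i-h_j$ changing sign on the arc. The minimum of these two functions is not subharmonic, so $u=\max(h_i,h_j)$. The sheets which meet $S$ over this point are those on which $\log|\la|$ is identically one of the functions just named. Each nearby point of these sheets lies in $S$ or in $O$. This gives (V2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:strict}(i)]
Let $S$ be the closure in $Y$ of the interior of $E$. Then $\pi(S)=\Om$, as $\pi$ is proper. We must show that near each point of $S$ we have $|\la|\le R\circ\pi$, with equality only on $S$. Near $z_0$ only the class of branches with modulus $R(z_0)$ matters.

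In case (a) there is nothing to prove. In case (c) the two moduli agree on a single arc ending at $z_0$, whose complement in a small disc is connected. So $u$ is the maximum or the minimum of the two logarithms, and the minimum is not subharmonic. On the corresponding disc in $Y$, the set $E$ is then one closed side of a smooth curve, as required.

In case (b) take $z_0=0$, and let $\ell_i$ be the linear part of $h_i$ at $0$. As a continuous selection among finitely many Lipschitz functions, $u$ is Lipschitz. On a short initial segment of each ray it equals a single $h_i$. Hence $u_0(z)=\lim_{t\downarrow0}(u(tz)-u(0))/t$ exists locally uniformly. It is subharmonic and positively homogeneous of degree one, and therefore convex. So $u_0=\max_{i\in J}\ell_i$, where $J$ indexes those $\ell_i$ that equal $u_0$ on an open set.

In any given direction at most two of the $\ell_i$ equal $u_0$, since no three gradients are collinear. In a small narrow sector about this direction, $u$ takes only the values of the corresponding one or two functions $h_i$. If there are two, the curve on which they agree divides the sector into two parts. On each part $u$ equals one of them, and $u_0$ determines which. It follows that $u=\max_{i\in J}h_i$ near $0$.

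The points of $S$ over $0$ are therefore those on the sheets indexed by $J$, and on these sheets $|\la|\le R\circ\pi$. At a nearby point $z\ne0$ at most two of the $h_i$, $i\in J$, equal $u$, and their gradients differ. So every point of equality on these sheets is a limit of interior points of $E$, and lies in $S$.

The last assertion of (i) now follows from Theorems~\ref{th:hol} and~\ref{th:conv}.
\end{proof}

\end{document}
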